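\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{Torsion solutions of the elliptic Bethe equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The superconformal index of $\mathcal N=4$ Yang--Mills theory is governed
by a system of Bethe equations on an elliptic curve. In type $A$, every
finite subgroup of the curve gives a solution \cite{HL}. We determine, for
every simple Lie algebra, all the solutions which are independent of the
chemical potentials. Outside type $A$ they exist for only fourteen
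algebras. We also construct exact solutions in types $B$, $C$ and $D$ which
have the same large rank limit as the basic solution of type $A$.
\end{abstract}

\maketitle

\section{Introduction}

A simple Lie algebra $\g$ and an elliptic curve $E$ determine a system of
equations known as the elliptic Bethe equations. The unknown is a
homomorphism $u$ from the root lattice of $\g$ to $E$. The equations depend
on three chemical potentials $\Delta_1,\Delta_2,\Delta_3$, whose sum is
zero.

Their solutions compute the superconformal index of $\mathcal N=4$
Yang--Mills theory with gauge algebra $\g$ \cite{CKW,BM1}. Very few of them
are known exactly. For $\g=\mathfrak{sl}_N$, Hong and Liu \cite{HL} found
one for each subgroup of order $N$ in $E$. These do not move when the
$\Delta_a$ vary, and they underlie the computation of the entropy of
$\mathrm{AdS}_5$ black holes in \cite{BM2}.

It has been an open problem to find their analogues for the other Lie
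algebras. Numerical searches have produced examples for the classical
algebras of small rank and for the exceptional algebras \cite{FK,EFK}, but
no general pattern.

In this note we give the complete answer. Outside type $A$, solutions
independent of $\Delta$ exist precisely in the types
\begin{equation}\label{list}
B_2,\ B_3,\ C_4,\ C_6,\ D_4,\ D_5,\ D_6,\ D_8,\ D_{10},\
G_2,\ F_4,\ E_6,\ E_7,\ E_8,
\end{equation}
and we list them all. In particular, the Hong--Liu solutions have no
torsion counterpart for orthogonal or symplectic algebras of large rank.
For these algebras we construct a different family of exact solutions,
which become uniformly distributed along a cycle of $E$.

Section 2 recalls the equations and the earlier work. In Section 3 we
translate the problem into one about gradings of root systems, and show
that the fibres of the gradings in question are unions of affine Dynkin
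diagrams. This gives the classification, Theorem \ref{main}. The solutions
of large rank are the subject of Theorem \ref{large}.

\section{Background}

\subsection{The superconformal index and the Bethe equations}

We use only the equations, and refer to \cite{CKW,BM1,EFK} for their
derivation from the index.

Let $R$ be the root system of $\g$, with root lattice $Q$, weight lattice
$P$ and Weyl group $W$. Let $E=\C/(\Z+\omega\Z)$. We write $\Z_m$ for
$\Z/m\Z$, and $E[m]\simeq\Z_m^2$ for the $m$-torsion subgroup of $E$. Since
$\Delta_1+\Delta_2+\Delta_3=0$, the function
\begin{equation}\label{F}
F(x)=\prod_{a=1}^3\frac{\theta_1(x-\Delta_a)}{\theta_1(x+\Delta_a)}
\end{equation}
is elliptic, where $\theta_1$ is the odd Jacobi theta function of $E$. It
satisfies $F(-x)=F(x)^{-1}$ and $F(0)=-1$. At a point of order two,
$F(x)^2=1$, and letting $\Delta\to0$ shows that $F(x)=1$.

A homomorphism $u:Q\to E$ is {\em regular} if $u(\al)\ne0$ for every root
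$\al$. The integrand of the index vanishes at the other homomorphisms, and
we consider only the regular ones. The Bethe equations are
\begin{equation}\label{bethe}
\prod_{\al>0}F(u(\al))^{v(\al)}=1\qquad
\hbox{for all $v\in{\rm Hom}(Q,\Z)$}.
\end{equation}
They do not depend on the choice of positive roots, so $W$ acts on their
solutions. They are the reduced equations of \cite{FK,EFK}, written after a
shift of one chemical potential by $2\omega$.

\subsection{The Hong--Liu solutions}

In type $A_{N-1}$, a regular homomorphism is a configuration of $N$
distinct points of $E$, taken up to translation. Hosseini, Nedelin and
Zaffaroni \cite{HNZ} observed that $N$ equally spaced points on a cycle
solve \eqref{bethe}. This is called the basic solution. Hong and Liu
\cite{HL} extended it to any subgroup of order $N$. There are other
solutions as well. For $N=3$ there is a curve of them, which passes through
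the configuration of the three half-periods \cite{AHL,BR}.

\begin{defn}
A constant solution is a regular homomorphism $u$ which satisfies
\eqref{bethe} identically in $\Delta$.
\end{defn}

We will see that a constant solution takes its values in the torsion of
$E$. Conversely, there are only countably many torsion homomorphisms.
Hence, for $\Delta$ outside a countable union of curves, every regular
torsion solution is constant. These are the solutions called {\em fully
rational} in \cite{EFK}.

\begin{problem}\label{prob}
Find all constant solutions, for every simple Lie algebra.
\end{problem}

Fazzi and Krawczyk \cite{FK} searched for them in type $G_2$ and in types
$B$, $C$, $D$ up to rank four. Eghrari, Fazzi and Krawczyk \cite{EFK}
solved \eqref{bethe} numerically for $A_5$, $D_5$ and all algebras of rank
at most four except $F_4$. They also found the first examples for $F_4$,
$E_6$, $E_7$ and $E_8$, by a random search for which they claim no
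completeness. They point out that no route to large rank is evident outside
type $A$.

\section{Torsion solutions as balanced gradings}

\subsection{Balanced gradings}

For a regular homomorphism $u$ and a point $x\in E$, put
$$
R_x=\{\al\in R:u(\al)=x\},\qquad \sigma_x=\sum_{\al\in R_x}\al .
$$
By the {\em order} of a root $\al$ we mean the order of $u(\al)$ in $E$.

\begin{defn}
A balanced grading is a regular homomorphism $u$ such that $\sigma_x=0$ for
all $x\in E$.
\end{defn}

The name is borrowed from the theory of point configurations which are in
equilibrium under every force law, which goes back to Leech \cite{Leech};
see \cite{CEKS}. As in that theory, symmetry gives a sufficient condition.
If a regular $u$ is invariant under an element $w\in W$, then each
$\sigma_x$ is fixed by $w$. So $u$ is balanced if $w$ fixes no nonzero
vector.

\begin{lemma}\label{criterion}
The constant solutions are exactly the balanced gradings.
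\end{lemma}

\begin{proof}
If $2x=0$ then $R_x=-R_x$, so $\sigma_x=0$. The roots of order two
contribute $1$ to \eqref{bethe}. The left hand side of \eqref{bethe} is
therefore
$$
\prod_{\{x,-x\},\ 2x\ne0}F(x)^{v(\sigma_x)},
$$
which is $1$ if $u$ is balanced.

Conversely, fix a generic $\Delta_2$ and regard this product as a function
of $\Delta_1$. At $\Delta_1=x$ the factor $F(x)$ has a simple zero, while
$F(x')$ is finite and nonzero for $x'\ne\pm x$. If the product is constant,
then $v(\sigma_x)=0$ for all $v$.
\end{proof}

The next lemma rests on the familiar fact that the affine Dynkin diagrams
are those whose Cartan matrix has a positive null vector \cite{Kac}. By an
{\em $m$-cycle} we mean a set of $m\ge3$ roots of equal length whose
diagram is the affine diagram $\widetilde A_{m-1}$. An $m$-cycle generates
a subsystem of type $A_{m-1}$.

\begin{lemma}\label{cycles}
Let $u$ be balanced, and suppose that $R_x\neq\emptyset$ and $2x\ne0$. Then
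$x$ has finite order $m$, and $R_x$ is a union of mutually orthogonal
$m$-cycles.
\end{lemma}

\begin{proof}
The difference of two roots in $R_x$ is not a root, because $u$ is regular.
So distinct roots in $R_x$ have non-positive inner product, and they are
not opposite. Let $\Gamma$ be a connected component of the diagram of
$R_x$. For $\al\in\Gamma$, the equation
$\langle\sigma_x,\al^\vee\rangle=0$ reads
$$
\sum_{\beta\in\Gamma\setminus\{\al\}}|\langle\beta,\al^\vee\rangle|=2 .
$$
Thus $\al$ has either two neighbours, neither longer than itself, or a
single longer neighbour, joined to it by a double bond. It follows that
$\Gamma$ is either a cycle, or a path with $m\ge3$ nodes whose two ends are
short and whose other nodes are long.

In the second case $\Gamma$ generates a system of type $B_{m-1}$, and
consists of $-\ep_1,\ep_1-\ep_2,\dots,\ep_{m-2}-\ep_{m-1},\ep_{m-1}$. The
difference of its two ends is then a root, which is impossible.

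So $\Gamma$ is an $m$-cycle for some $m$. Its sum is zero, whence $mx=0$.
For $0<j<m$ the sum of $j$ consecutive nodes is a root, whence $jx\ne0$.
\end{proof}

In particular, the image $H=u(Q)$ of a balanced grading is a finite
subgroup of $E$.

\subsection{The classical root systems}

We use the standard coordinates $\ep_i$. Since $E$ is divisible, $u$
extends to the lattice spanned by the $\ep_i$, and we put $s_i=u(\ep_i)$.
In type $A$ the $s_i$ are defined up to a common translation. In types $C$
and $D$ they are defined up to a common translation by an element of
$E[2]$.

\begin{lemma}\label{typeAB}
In type $A_{N-1}$, a regular $u$ is balanced if and only if a translate of
$S=\{s_1,\dots,s_N\}$ is either a finite subgroup of $E$, or the complement
of one coset of $2G$ in a finite subgroup $G\supset E[2]$.

In type $B_n$, $n\ge2$, the homomorphism $u$ is a balanced grading if and
only if the $s_i$ are distinct points of order two. In particular $n\le3$.
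\end{lemma}

\begin{proof}
In type $A$, the coefficient of $\ep_i$ in $\sigma_x$ vanishes if and only
if both or neither of the points $s_i\pm x$ lie in $S$. So $u$ is balanced
if and only if $2s-S=S$ for all $s\in S$. The sets in the statement have
this property.

Conversely, translate $S$ so that it contains $0$, and let $G$ be the group
which it generates. Then $S=-S$, and $S+2s=S$ for all $s\in S$, so $S$ is a
union of cosets of $2G$. Its image in $G/2G$ contains $0$ and generates.
Since $|G/2G|\le4$, this image is either the whole group or three elements
out of four.

In type $B$, no short root belongs to a cycle. By Lemma \ref{cycles} the
$s_i$ have order two, and by regularity they are distinct. Conversely, for
such $s_i$ every root has order two.
\end{proof}

In types $C$ and $D$, let $S$ be the multiset $\{\pm s_1,\dots,\pm s_n\}$.
A point of $E[2]$ which occurs in $S$ occurs twice. Let $a,b,c$ be the
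three points of order two, in any order, and let $X_a$ be the set of the
four points $s$ with $2s=a$.

\begin{lemma}\label{typeCD}
Up to translation by $E[2]$, the balanced gradings of $D_n$, $n\ge4$, are
those for which the set underlying $S$ is one of the following:
$$
\begin{array}{l|l}
n=4 & E[2],\quad E[3]\setminus\{0\},\quad \{0,a\}\cup X_a,\quad X_a\cup X_b\\
n=5 & E[2]\cup\{s,-s\}\quad(s\in X_a)\\
n=6 & E[2]\cup X_a,\quad X_a\cup X_b\cup X_c\\
n=8 & E[2]\cup X_a\cup X_b\\
n=10& E[4].
\end{array}
$$
The balanced gradings of $C_n$, $n\geq 3$, are given by $X_a\cup X_b$ for
$n=4$, and by $X_a\cup X_b\cup X_c$ for $n=6$.
\end{lemma}

\begin{proof}
Consider $D_n$. Regularity means that $s_i\ne\pm s_j$ for $i\neq j$. Let
$S_i$ be the multiset $S$ with $s_i$ and $-s_i$ removed. The coefficient of
$\ep_i$ in $\sigma_x$ is the multiplicity of $x-s_i$ in $S_i$, minus that
of $x+s_i$. Hence $u$ is balanced if and only if
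\begin{equation}\label{shift}
S_i+2s_i=S_i\qquad\hbox{for all $i$}.
\end{equation}

Suppose first that $4s_i=0$ for all $i$. Then \eqref{shift} says that $S$
is invariant under every translation $2s_i$. If $S$ meets none of the sets
$X_a,X_b,X_c$, it is $E[2]$. If it meets only $X_a$, it consists of one or
two opposite pairs in $X_a$, together with some cosets of $\{0,a\}$ in
$E[2]$. If it meets at least two of these sets, it is a union of cosets of
$E[2]$. For $n\ge4$ these possibilities are exactly the entries of the
table other than $E[3]\setminus\{0\}$.

Now suppose that $s=s_1$ has $4s\ne0$. Let $\chi$ be a character of the
finite group generated by $S$, and put $z_i=\chi(s_i)$. Applying $\chi$ to
\eqref{shift} gives
$$
z_i^2=1\qquad\hbox{or}\qquad z_i+z_i^{-1}=\sum_j(z_j+z_j^{-1}).
$$
Fix a faithful character of $\langle s\rangle$, and let $\zeta$ be its
value at $s$, so that $\zeta^4\ne1$. Let $s'\in S_1$ have order $d$ modulo
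$\langle s\rangle$. As $\chi$ runs over the extensions of the fixed
character, $\chi(s')$ runs over a coset of the group of $d$-th roots of
unity. By the alternative above, this coset lies in
$\{1,-1,\zeta,\zeta^{-1}\}$. Therefore $d\le3$.

If $d\le2$, then $2s'=0$, since $s'\ne\pm s$. The same then holds for
$s'+2s$, which lies in $S_1$ and has the same $d$. This contradicts
$4s\ne0$.

So $d=3$ for every $s'$, and $s$ has order $3$ or $6$. After translating
$S$ by $3s$, we may assume that the order is $3$. The coset then consists
of the cube roots of unity, so $3s'=0$. Thus $S_1$ is a non-empty subset of
$E[3]\setminus\langle s\rangle$ which is stable under negation and under
translation by $s$. This forces $S=E[3]\setminus\{0\}$, which does satisfy
\eqref{shift}.

In type $C$ no long root belongs to a cycle, so each $s_i$ has order
exactly four. The long roots then cancel in pairs in each $\sigma_x$, and
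the remaining condition is \eqref{shift}.
\end{proof}

\subsection{The exceptional root systems}

In the exceptional types, a balanced grading will turn out to be determined
up to $W$ by its image.

\begin{lemma}\label{typeGF}
Each of $G_2$ and $F_4$ has exactly one $W$-orbit of balanced gradings. The
images are $E[2]$ and $E[3]$ respectively.
\end{lemma}

\begin{proof}
In $G_2$, two roots in a short cycle differ by a long root, so no fibre
contains a short cycle. The short roots therefore have order two. They
generate $Q$, and $u$ is regular, so $u$ induces an isomorphism
$Q/2Q\to E[2]$. All six such isomorphisms are balanced, and $W$ permutes
them transitively.

In $F_4$ the short roots are $\pm\ep_i$ and
$\frac12(\pm\ep_1\pm\ep_2\pm\ep_3\pm\ep_4)$. Two orthogonal short roots
differ by a long root, so a short cycle in a fibre has three nodes. The
short roots therefore have order $2$ or $3$. If both orders occurred, they
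would occur on two non-orthogonal short roots, and the sum or the
difference of these would be a short root of order $6$. The four points
$s_i=u(\ep_i)$ are distinct and nonzero, so the common order is $3$. Hence
$\{\pm s_i\}=E[3]\setminus\{0\}$. This determines $u$ up to signed
permutations of the $\ep_i$, which lie in $W$.

Conversely, take $s_3=s_1+s_2$ and $s_4=s_1-s_2$, where $s_1,s_2$ is a
basis of $E[3]$. The points $\pm s_1\pm s_2$ are $\pm s_3,\pm s_4$, and the
points $\pm s_3\pm s_4$ are $\pm s_1,\pm s_2$. So $u$ is regular. The long
roots form a system $D_4$ with coordinates $\ep_i$. The short roots form a
system $D_4$ with coordinates $\frac12(\ep_1\pm\ep_2)$ and
$\frac12(\ep_3\pm\ep_4)$. On both, $u$ is the balanced grading
$E[3]\setminus\{0\}$ of Lemma \ref{typeCD}.
\end{proof}

In the next three lemmas $R$ has type $E$, and the roots have norm $2$. We
use the classification of its subsystems \cite{BdS,Dynkin}, in the
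following form.

Deleting a node $\gamma$ with mark $d$ from the extended Dynkin diagram
leaves a simple system for a subsystem $L$ of full rank. The group $Q/\Z L$
is cyclic of order $d$, is generated by $\gamma$, and has a root in each
nonzero class. We need six cases, in all of which $L$ is a sum of
components $L_j$ of type $A_{m_j-1}$. We put $m=m_1$.
\begin{equation}\label{table}
\begin{array}{c|l|c|c|c|c}
R & L & m & d & -\gamma & \varpi\\ \hline
E_6 & A_2+A_2+A_2 & 3 & 3 & (1,1,1) & (1,1,1)\\
E_6 & A_5+A_1     & 6 & 2 & (3,1)   & (1,1)\\
E_7 & A_3+A_3+A_1 & 4 & 4 & (1,1,1) & (1,1,1)\\
E_7 & A_5+A_2     & 6 & 3 & (2,1)   & (1,2)\\
E_8 & A_4+A_4     & 5 & 5 & (1,2)   & (1,2)\\
E_8 & A_5+A_2+A_1 & 6 & 6 & (1,1,1) & (1,1,1)
\end{array}
\end{equation}
Here $(k_1,k_2,\dots)$ denotes the sum over $j$ of the $k_j$-th fundamental
weight of $L_j$. The vector $\varpi$ has integral inner product with
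$\gamma$, so it belongs to $P$.

Each of these subsystems is unique up to $W$, and the roots orthogonal to
$L_1$ are those of the other components. Every subsystem $A_3+A_3$ of $E_7$
is conjugate to the one in the table, and $E_6$ has no such subsystem.
Every subsystem $A_5$ is conjugate to one in the table, except for a second
class in $E_7$, which is represented by $A_5\subset E_6$.

For $x\in E$ of order $m$, call $u$ {\em standard of type $(L,x)$} if it
takes the value $(m/m_j)x$ on every simple root of $L_j$, for every $j$.

\begin{lemma}\label{standard}
A standard homomorphism is regular if and only if its image is isomorphic
to $\Z_m\times\Z_d$. In that case it is balanced, and every nonzero element
of its image is the value of a root.

Given a subgroup $H\simeq\Z_m\times\Z_d$ of $E$, and $x\in H$ of order $m$,
standard homomorphisms of type $(L,x)$ with image $H$ exist and are all
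conjugate under $W$.
\end{lemma}

\begin{proof}
Let $\rho_j$ be the half sum of the positive roots of $L_j$, and put
$\eta=\sum_j(m/m_j)\rho_j$. If $-\gamma=(k_1,k_2,\dots)$, then
$$
(\eta,-\gamma)=\sum_j \frac{m}{m_j}\cdot\frac{k_j(m_j-k_j)}2 .
$$
This is an integer in each of the six cases, so $\eta\in P$. The standard
homomorphisms are therefore the maps
$$
u(\lambda)=(\eta,\lambda)x+\phi(\lambda),\qquad
\phi\in{\rm Hom}(Q/\Z L,E).
$$
They are parametrized by the point $y=\phi(\gamma)\in E[d]$.

The roots of $L$ have nonzero values, and those of $L_1$ take every nonzero
value in $\langle x\rangle$. A root $\al\notin L$ is not orthogonal to
$L_1$, so it projects to a weight of $\Lambda^k\C^m$, with $0<k<m$. The
sums of the $k$-element subsets of $\{1,\dots,m\}$ take all values modulo
$m$. Hence $u$ maps the $W(L_1)$-orbit of $\al$ onto the whole coset
$\phi(\al)+\langle x\rangle$. It follows that $u$ is regular if and only if
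$y$ has order $d$ modulo $\langle x\rangle$, that is, if and only if the
image is $\Z_m\times\Z_d$. It also follows that every nonzero element of
the image is then attained.

Let $c_j\in W(L_j)$ be the cyclic permutation of the coordinates. With the
appropriate direction of the cycle, $\rho_j-c_j^k\rho_j$ is $m_j$ times the
$k$-th fundamental weight. Write $\varpi=(l_1,l_2,\dots)$, and put
$w=\prod_jc_j^{l_j}$. Then $w\eta=\eta-m\varpi$, and $w$ acts trivially on
$Q/\Z L$. Since $\varpi\in P$, the map $u$ is invariant under $w$. Each
$l_j$ is prime to $m_j$, so $w$ fixes no nonzero vector. Thus $u$ is
balanced whenever it is regular.

Finally, fix $H$ and $x$. The subgroup $\langle x\rangle$ is a direct
summand of $H$, so there is a point $y$ which gives the image $H$. The
other such points are $ry+z$, where $r$ is a unit modulo $d$ and
$z\in\langle x\rangle\cap E[d]$. Composition with $c_1$ changes $y$ by
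$\pm k_1x$. Since $k_1=m/d$ in every row, this accounts for all $z$.

To account for $r$, we need elements of $W$ which fix $\eta$ and act on
$Q/\Z L$ by a generator of the group of units. There is nothing to do if
$d=2$. Let $w_L$ be the longest element of $W(L)$. Then $-w_L$ fixes $\eta$
and acts by $-1$, and it lies in $W$ for $E_7$ and $E_8$. For $E_6$ with
$d=3$, its product with the diagram automorphism lies in $W$ and has the
same two properties.

There remains the case $d=5$. Exchange the two chains of simple roots of
$L$, reversing one of them. This isometry fixes $\eta$. On the group
$\Z_5^2$ of weights of $L$ modulo roots, it acts by $(p,q)\mapsto(q,-p)$,
which multiplies $(1,2)$ by $2$. So it preserves $Q$, lies in $W$, and acts
on $Q/\Z L$ by $2$.
\end{proof}

There is one further construction in type $E_6$. This root system has $45$
subsystems $D$ of type $D_4$. The roots outside such a $D$ are the vectors
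$\pm\lambda_j+\mu$, $j=1,2,3$. Here $\mu$ runs over the weights of the
$j$-th eight-dimensional representation of $D$, and the $\lambda_j$ span
the plane $D^\perp$ and have sum zero. The group $Q/\Z D$ is free of rank
two.

\begin{lemma}\label{special}
In type $E_6$, consider the homomorphisms with image $E[4]$ for which all
the roots of some subsystem $D$ of type $D_4$ have order two. They are
balanced gradings, and they form a single $W$-orbit.
\end{lemma}

\begin{proof}
By Lemma \ref{typeCD}, the restriction of $u$ to $D$ is given by $S=E[2]$.
Its kernel is twice the weight lattice of $D$, and there are six such
restrictions. The image of $u$ is $E[4]$ if and only if a lift of a basis
of $Q/\Z D$ is mapped to a basis of $E[4]$. This leaves $96$ choices. The
roots $\pm\lambda_j+\mu$ then take their values in a nonzero coset $Y_j$ of
$E[2]$ in $E[4]$, and the three cosets are distinct. So $u$ is regular, and
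$u$ determines $D$.

Two roots $\lambda_j+\mu$ and $\lambda_j+\mu'$ have the same value exactly
when $\mu'=\pm\mu$. Hence each fibre over $Y_j$ has the form
$\{\lambda_j\pm\mu,\,-\lambda_j\pm\nu\}$. Its sum is zero, so $u$ is
balanced.

We have found $45\cdot6\cdot96=|W|/2$ gradings, and it suffices to show
that their stabilizers have order at most two. Let $w$ fix $u$. Then $w$
preserves $D$, each of the three sets of weights, and each line
$\R\lambda_j$. So it acts on the span of $D$ by an element of $W(D)$, and
on $D^\perp$ by a sign. This sign is $+1$, because $-1$ lies in $W(D)$ but
not in $W$. Therefore $w\mu=\pm\mu$ for all twenty-four weights $\mu$, and
$w$ acts on the span of $D$ by $\pm1$.
\end{proof}

\begin{lemma}\label{typeE}
Let $u$ be a balanced grading in type $E$, other than those of Lemma
\ref{special}. Let $x$ be the value of any root of maximal order. Then $u$
is $W$-conjugate to a standard homomorphism of type $(L,x)$, for some $L$
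in \eqref{table}.
\end{lemma}

\begin{proof}
{\em The possible orders.} Let $\beta$ be a root, with value $b$. Pairing
all the $\sigma_y$ with $\beta$ gives an identity in the group ring of $H$,
\begin{equation}\label{ring}
\sum_{\al\in R}(\al,\beta)\,[u(\al)]=0 .
\end{equation}
The map $\al\mapsto\al-\beta$ matches the roots with $(\al,\beta)=1$ to
those with $(\al,\beta)=-1$. So \eqref{ring} says that the element
$$
2[0]+2[b]+\sum_{(\al,\beta)=1}[u(\al)]
$$
is invariant under translation by $b$. There are $2h-4$ roots with
$(\al,\beta)=1$, where $h=12,18,30$ is the Coxeter number. Hence the order
of $b$ divides $2h$. By Lemma \ref{cycles}, it exceeds the rank by at most
one. The possible orders are thus $2,3,4,6$, and also $5$ in type $E_8$.

If two non-orthogonal roots have coprime orders, then their sum or their
difference is a root whose order is the product. Since $R$ is irreducible,
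either some root has order $6$, or all the orders are powers of a single
prime.

\smallskip
{\em All roots have order $3$, or all have order $5$.} In the first case
there are at most $8$ fibres, each made of orthogonal $3$-cycles. This
allows at most $72$, $72$ and $96$ roots in ranks $6$, $7$ and $8$. The
actual numbers of roots are $72$, $126$ and $240$. So $R=E_6$, and every
fibre consists of three cycles. In the second case the $240$ roots of $E_8$
lie in at most $24$ fibres, so every fibre consists of two $5$-cycles. In
both cases $R_x$ generates a conjugate of $L$, and the claim follows.

\smallskip
{\em All roots have order $2$ or $4$.} The roots of order two form a
subsystem $R'$. It contains no $A_4$, since $E[2]$ does not have five
distinct points. Its components are therefore among $A_1,A_2,A_3,D_4$, and
$|R'|$ is at most $36$ in $E_7$ and at most $48$ in $E_8$. In $E_6$ there
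is no $A_3+A_3$ and no root orthogonal to $D_4$. So in that case
$|R'|\le24$, with equality only for $D_4$.

There are twelve points of order four. Each of their fibres contains at
most one $4$-cycle in $E_6$, and at most two in $E_7$ and $E_8$. This
excludes $E_8$, as $96+48<240$. In $E_6$ we have $48+24=72$, so $R'=D_4$
and $H=E[4]$. This is the case of Lemma \ref{special}.

In $E_7$ at least $90$ roots have order four. Opposite fibres have equal
size, so all twelve fibres consist of two cycles, and $H=E[4]$. Let $\beta$
be a root orthogonal to the subsystem $A_3+A_3$ generated by $R_x$. We must
show that $u(\beta)=2x$.

The $32$ roots with $(\al,\beta)=1$ form two orbits of size $16$ under
$W(A_3+A_3)$. These are the orbits of some root $\al$ and of $\beta-\al$,
and $Q$ is generated by $R_x$, $\al$ and $\beta$. Let $y$ and $b$ be the
images of $u(\al)$ and $u(\beta)$ in $H/\langle x\rangle\simeq\Z_4$. Then
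\eqref{ring} gives
$$
2([b]-[-b])+16\bigl([y]+[b-y]-[-y]-[y-b]\bigr)=0 .
$$
Reduction modulo $16$ shows that $2b=0$. If $b\ne0$, then $y$ generates
$\Z_4$ and $b-y=y$, so the left hand side is $32([y]-[-y])\ne0$. Hence
$u(\beta)\in\langle x\rangle$. Since $\pm\beta\notin R_x$, we get
$u(\beta)=2x$.

\smallskip
{\em The point $x$ has order $6$.} A cycle in $R_x$ generates a subsystem
$A_5$, with $u(\ep_i-\ep_{i+1})=x$. The roots which are neither in it nor
orthogonal to it are the vectors
$$
\sum_{i\in I}\ep_i+\lambda,\qquad
I\subset\{1,\dots,6\},\quad \lambda\in M_{|I|},
$$
for certain finite sets $M_1,\dots,M_5$ in $A_5^\perp$. Here
$\ep_1+\dots+\ep_6=0$.

Let $\chi$ be a character of $H$ which is faithful on $\langle x\rangle$.
Extend $\chi\circ u$ to a character $t$ of a lattice which contains the
$\ep_i$ and the $M_k$. Put $z_i=t(\ep_i)$ and
$f_k=\sum_{\lambda\in M_k}t(\lambda)$. The $z_i$ form a coset of the sixth
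roots of unity. Their first five elementary symmetric functions therefore
vanish, and
$$
\sum_{|I|=k,\ I\ni i}\ \prod_{j\in I}z_j=(-1)^{k-1}z_i^k
\qquad(1\le k\le5).
$$

Now project the identity $\sum_{\al}t(\al)\al=0$ onto the span of $A_5$.
The roots of $A_5$ contribute zero, by Lemma \ref{typeAB}. We find that
$\sum_{k=1}^5(-1)^{k-1}f_kz_i^k$ is independent of $i$. Since the six
numbers $z_i$ are distinct,
$$
f_1=\dots=f_5=0 .
$$
For the second class of $A_5$ in $E_7$, the set $M_2$ has one element, so
$f_2\neq0$. Thus our $A_5$ is conjugate to the first component of a
subsystem $L$ in \eqref{table}.

If $L$ has a component $A_1=\{\pm\beta\}$, then $M_3=\{\pm\beta/2\}$, and
$f_3=0$ gives $\chi(u(\beta))=-1$. If $L$ has a component $A_2$, then $M_2$
consists of three vectors whose differences are the roots of $A_2$. In this
case $f_2=0$ shows that $\chi(u(\beta))$ is a primitive cube root of unity
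for every root $\beta$ of $A_2$.

Let $\chi$ vary, keeping its restriction to $\langle x\rangle$ fixed. Then
$\chi(u(\beta))$ runs over a coset of the $e$-th roots of unity, where $e$
is the order of $u(\beta)$ modulo $\langle x\rangle$. In both cases this
forces $e=1$. So $u$ takes the value $3x$ on $A_1$, and the values $\pm2x$
on $A_2$. The three roots of $A_2$ with value $2x$ form a cycle, and any
two of them are a simple system. Thus $u$ is conjugate to a standard
homomorphism.
\end{proof}

We can now answer Problem \ref{prob}.

\begin{thm}\label{main}
The Bethe equations \eqref{bethe} have a constant solution if and only if
$\g$ has type $A$ or one of the fourteen types \eqref{list}. In the
classical types, the constant solutions are those of Lemmas \ref{typeAB}
and \ref{typeCD}.

In the exceptional types, the map $u\mapsto u(Q)$ is a bijection from the
$W$-orbits of constant solutions to the subgroups of $E$ of the following
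isomorphism types:
$$
\begin{array}{c|l|c}
\g & u(Q) & \hbox{number of orbits}\\ \hline
G_2 & \Z_2^2 & 1\\
F_4 & \Z_3^2 & 1\\
E_6 & \Z_3^2,\quad \Z_6\times\Z_2,\quad \Z_4^2 & 1+4+1\\
E_7 & \Z_4^2,\quad \Z_6\times\Z_3 & 1+3\\
E_8 & \Z_5^2,\quad \Z_6^2 & 1+1
\end{array}
$$
\end{thm}

\begin{proof}
By Lemma \ref{criterion}, we have to list the balanced gradings. Lemmas
\ref{typeAB}, \ref{typeCD} and \ref{typeGF} do this outside type $E$. In
type $E$, Lemmas \ref{standard}, \ref{special} and \ref{typeE} show that
the images are exactly the subgroups listed.

It remains to see that two balanced gradings with the same image $H$ are
conjugate. For $E_6$ and $H=E[4]$, this is Lemma \ref{special}. In the
other cases $H$ determines the row of \eqref{table}. Fix $x\in H$ of order
$m$. By Lemma \ref{standard}, it is the value of a root for both gradings.
By Lemma \ref{typeE}, both gradings are conjugate to standard ones of type
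$(L,x)$. These are conjugate to each other by Lemma \ref{standard}.
\end{proof}

\begin{remark}\label{curve}\rm
The solution of Lemma \ref{special} lies on a curve of solutions. Keep its
restriction to $D$, let the extension to $Q$ vary, and put
$x_j=u(2\lambda_j)$, so that $x_1+x_2+x_3=0$. Let $\widetilde F$ be the
function \eqref{F} with $\Delta$ replaced by $2\Delta$. Comparing divisors
and values at $0$, we find that
$\prod_{e\in E[2]}F(z+e)=\widetilde F(2z)$. So \eqref{bethe} becomes
$$
\prod_{j=1}^3\widetilde F(x_j)^{v(2\lambda_j)}=1 .
$$
By Abel's theorem, the three points of any fibre of $\widetilde F$ add up
to zero, and they solve this equation. Thus the $A_2$ curve of
\cite{AHL,BR} produces an explicit curve of solutions in type $E_6$.
\end{remark}

\subsection{Solutions of large rank}

By Theorem \ref{main}, the types $B_n$, $C_n$ and $D_n$ have no constant
solutions when $n>10$. The basic solution nevertheless has an analogue in
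these types, which depends on $\Delta$. We obtain it by minimizing a
potential, in the manner of Yang and Yang \cite{YY}.

Suppose that the period lattice is rectangular. After rescaling, either of
its two sides may be taken to be $1$, and then $\omega=iT$ with $T>0$.
Suppose also that
\begin{equation}\label{real}
\Delta_a=i\delta_a,\qquad \delta_1,\delta_2>0,\qquad \delta_1+\delta_2<T .
\end{equation}
We write $\|r\|$ for the distance from $r\in\R$ to the nearest integer.

\begin{thm}\label{large}
Assume \eqref{real}. For every simple Lie algebra, the equations
\eqref{bethe} have a regular solution with values in the circle $\R/\Z$.

In types $B_n$, $C_n$ and $D_n$, these solutions can be represented by
points $s\in[0,\frac12]^n$ such that
\begin{equation}\label{limit}
\lim_{n\to\infty}\frac1{|R|}\sum_{\al\in R}g(\al(s))
=\int_{-1}^1(1-|r|)\,g(r)\,dr
\end{equation}
for every continuous function $g$ on $(-1,1)\setminus\{0\}$ which satisfies
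$g(r)=O\bigl(\bigl|\log\|r\|\bigr|\bigr)$.
\end{thm}

\begin{proof}
Put $q=e^{-2\pi T}$, $y_1=e^{-2\pi\delta_1}$, $y_2=e^{-2\pi\delta_2}$ and
$y_3=q/(y_1y_2)$. All four numbers lie in $(0,1)$. For real $x$, and for
$y=e^{-2\pi\delta}$ with $0<\delta<T$, the product formula for $\theta_1$
gives
$$
\frac{\theta_1(x-i\delta)}{\theta_1(x+i\delta)}
=-\exp i\Bigl(2\pi x+2\sum_{k\ge1}\frac{y^k-(q/y)^k}{1-q^k}\,
\frac{\sin2\pi kx}{k}\Bigr).
$$
Multiply the three factors of $F$, and use the identity
$2\sum_k k^{-1}\sin2\pi kx=\pi-2\pi x$ on $(0,1)$. We obtain
$F(x)=e^{iV'(x)}$ for $x\in\R\setminus\Z$, where
$$
V(x)=\frac1\pi\sum_{k\ge1}\kappa_k\frac{\cos2\pi kx}{k^2},\qquad
\kappa_k=\frac{(1-y_1^k)(1-y_2^k)(1-y_3^k)}{1-q^k}>0 .
$$
The numbers $\kappa_k$ tend to $1$ exponentially fast. So $V$ is
continuous, it is smooth away from $\Z$ with $|V''|$ bounded by a constant
$M$, and $V'$ jumps by $-2\pi$ at each integer.

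Let $s$ minimize the periodic function $U(s)=\sum_{\al>0}V(\al(s))$.
Suppose that some $\al(s)$ is an integer. Then the one-sided derivatives of
$U$ in the directions $\al^\vee$ and $-\al^\vee$ have a negative sum, which
is impossible at a minimum. So $s$ is regular, and
\begin{equation}\label{critical}
\sum_{\beta>0}V'(\beta(s))\,\beta=0 .
\end{equation}
Exponentiating this equation gives \eqref{bethe}.

In the three classical families, $U$ is even and periodic in each
coordinate, so we may take $s\in[0,\frac12]^n$. Put
$p_k=2\sum_j\cos2\pi ks_j$. Then
$\sum_{\al\in R}\cos2\pi k\al(s)=\frac12p_k^2+O(n)$, uniformly in $k$. The
mean value of $U$ is zero, so $U(s)\le0$, and
$$
\sum_{k\ge1}\kappa_k\,p_k^2/k^2=O(n).
$$
Thus $p_k/n\to0$ for each $k$. By Weyl's criterion, the points $\pm s_j$
become uniformly distributed in $[-\frac12,\frac12]$. This proves
\eqref{limit} for bounded $g$.

To allow logarithmic singularities, we show that the numbers $\al(s)$ stay
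away from the integers. After changing the sign of $\al$, write
$\al(s)=l+\epsilon$, with $l\in\Z$ and $\epsilon=\|\al(s)\|$. The reflected
point $\tilde s=s-\epsilon\al^\vee$ also minimizes $U$. For every root
$\beta$,
$$
\bigl(V'(\beta(s))-V'(\beta(\tilde s))\bigr)\langle\beta,\al^\vee\rangle
\le M\epsilon\,\langle\beta,\al^\vee\rangle^2 .
$$
For $\beta=\pm\al$, the jump of $V'$ lowers this bound by $4\pi$. Sum over
$\beta>0$, and use \eqref{critical} at both points. Since
$\sum_\beta\langle\beta,\al^\vee\rangle^2=O(n)$, we get
$\|\al(s)\|\ge c/n$, with $c>0$ independent of $n$ and of $\al$.

In particular, the $s_j$ are at mutual distances at least $c/n$. It follows
that the proportion of roots with $\|\al(s)\|\le\tau$ is $O(\tau)$,
uniformly in $n$ and in $\tau>0$. These roots contribute
$O(\tau|\log\tau|)$ to the average in \eqref{limit}. Letting $\tau\to0$
completes the proof.
\end{proof}

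The right hand side of \eqref{limit} is also the limit for the basic
solution $s_j=j/N$ of type $A_{N-1}$. Sums of this kind give the leading
term in the large $N$ computation of \cite{BM2}.

\section{Conclusions}

We have found all the regular solutions of the elliptic Bethe equations
which do not depend on the chemical potentials. They occur in unbounded
rank only in type $A$. In the exceptional types they are labelled by finite
subgroups of the curve, as the Hong--Liu solutions are. Several questions
remain.

Our proof is uniform only as far as Lemma \ref{cycles}. The groups
$\Z_2^2$, $\Z_3^2$ and $\Z_5^2$ for $G_2$, $F_4$ and $E_8$ are familiar
from the orthogonal decompositions of these algebras \cite{KT}, and the
answer resembles the classification of commuting triples in compact groups
\cite{BFM}. A direct link with these theories might remove the case
analysis.

Some constant solutions lie on continuous families, as Remark \ref{curve}
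shows. We have not determined which of them are isolated.

Finally, Theorem \ref{large} concerns the real range of parameters
\eqref{real}. To deduce the contribution of these solutions to the index,
one must still estimate the Jacobian of \eqref{bethe}, and continue the
solutions to complex parameters uniformly in the rank.

\end{document}
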